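\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,mathrsfs}
\newtheorem{The}{Theorem}
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Prop}{Proposition}[section]
\newcommand{\bpro}{\noindent\textsc{Proof:} }
\newcommand{\epro}{\hfill$\Box$\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\sJ}{\mathscr{J}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\sW}{\mathscr{W}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\sU}{\mathscr{U}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sI}{\mathscr{I}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\tw}{\circledast}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title{Covariant Poisson Brackets on Exact Solutions\\ of Gauge Theories and Gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
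\noindent
We prove that the Peierls\,-\,DeWitt bracket is the Poisson bracket of the covariant
symplectic form on the exact solutions of Einstein\,-\,Yang\,-\,Mills theory coupled to
a sigma model, on arbitrary globally hyperbolic space-times and including the singular
points of the solution space. The symplectic form is degenerate only along gauge
directions, as conjectured by Fewster and Hunt for linearized gravity. The Hamiltonian
vector field of every observable is tangent to exact solutions on compact regions.
For global solutions the result holds in several important cases and fails in general.
\end{abstract}

\section{Introduction}

The solutions of a Lagrangian field theory carry two structures that can be written
down without choosing a time coordinate. One is the symplectic form $\Omega$ of
Crnkovi\'c, Witten and Zuckerman \cite{CW,Zu}, obtained by integrating a conserved
current. The other is the bracket of Peierls and DeWitt \cite{Pe,DW}, built from the
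causal Green function of the linearized field equations. Forger and Romero \cite{FR}
showed by a covariant argument that, for regular Lagrangians, the second is the Poisson
bracket of the first. Khavkine \cite{Kh} extended this to constraints and gauge
symmetries, under global conditions of cohomological type, and a homological
version has recently been given in \cite{BEFK}.

These arguments treat the solution space formally: its tangent space is taken to be
the space of solutions of the linearized equations. Two questions must be answered
before they become statements about the nonlinear theory.
\begin{itemize}
\item Does $\Omega$ determine Hamiltonian vector fields up to gauge transformations?
For linearized gravity, Fewster and Hunt \cite{FH} proved this when the Cauchy surfaces
are compact and conjectured it for a large class of non-compact ones. For linearized
Yang\,-\,Mills theory, the degeneracy has been described around flat connections
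\cite{CMSS}.
\item Does the bracket of two functionals depend only on their values on solutions?
The Peierls formula differentiates them along linearized solutions, and these need not
be tangent to exact ones. This happens in gravity and in Yang\,-\,Mills theory at
symmetric solutions with compact Cauchy surfaces \cite{FMM,AMM}. The rigorous treatment
of scalar fields in \cite{BFR} divides instead by the ideal generated by the field
equations, and in \cite{DF} this ideal is assumed to coincide with the ideal of
functionals vanishing on solutions.
\end{itemize}

In this paper we answer both questions for gravity, Yang\,-\,Mills fields and sigma
model fields, separately or coupled, in any dimension. We need no condition on the
topology of space-time or on the symmetries of the solution, and no slice of constant
mean curvature. The first answer is always positive (Theorem~\ref{T:rad}). The second
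is always positive if the field equations are imposed on arbitrarily large compact
regions. This gives our main result, a Poisson algebra of functions on exact solutions
whose bracket inverts $\Omega$ (Theorem~\ref{T:main}). For solutions on all of
space-time, the second answer is negative already for the cubic scalar field
(Proposition~\ref{P:cubic}). It is positive for gravity with Cauchy surfaces of finite
topological type and for Yang\,-\,Mills theory on any globally hyperbolic four-manifold
(Theorem~\ref{T:glob}).

Sect.~2 describes the theories, lists the standard results on the Cauchy problem that
we use, and studies the symmetries of a solution. Sect.~3 contains the theorems.
In Sect.~4 we compare them with earlier work and state what remains open. A duality
lemma needed for Theorem~\ref{T:rad} is proved in the Appendix.

\section{Geometric Setting}

\subsection{Overview}

Let $M$ be a connected oriented $n$-manifold. Let $P\to M$ be a principal bundle whose
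structure group $G$ is compact and connected, with an invariant scalar product on its
Lie algebra. Let $Q$ be a Riemannian manifold on which $G$ acts isometrically, and $U$
any smooth invariant function on $Q$. A \emph{configuration} $\phi=(g,A,\sigma)$
consists of a time-oriented Lorentz metric of signature $(-+\dots+)$, a connection on
$P$ and a section of $P\times_GQ$, all smooth. The Lagrangian is
\begin{equation}\label{lag}
 \mathscr{L}=\Bigl(R_g-\tfrac14|R_A|^2-\tfrac12|\nabla\sigma|^2-U(\sigma)\Bigr)\vol_g ,
\end{equation}
where $R_g$ is the scalar curvature of $g$ and $R_A$ the curvature of $A$. Either $G$
or $Q$ may be trivial, and $U$ may contain a cosmological constant. We treat two cases
in parallel.
\begin{itemize}
\item In the \emph{gravitational case}, $n\ge3$ and $g$ is varied. Gauge
transformations are automorphisms of $P$, and gauge parameters are sections of
$\fa=TP/G$.
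\item In the \emph{background case}, $n\ge2$ and $g$ is a fixed globally hyperbolic
metric. Gauge transformations are vertical automorphisms, and $\fa=\mathrm{ad}\,P$.
All components referring to the variation of $g$ or to vector fields on $M$ are
omitted below.
\end{itemize}

Variations $v=(k,a,s)$ of $\phi$ are sections of a vector bundle $V=V_\phi$. We write
$V^\tw=V^*\otimes\bigwedge^nT^*M$ for its twisted dual, $\langle f,v\rangle=\int f\cdot v$
for the pairing, and an asterisk for the formal transpose of an operator.
A \emph{source} is a smooth compactly supported section of $V^\tw$. The variation of the
action is $\langle\sE(\phi),v\rangle$, so the field equations are $\sE(\phi)=0$.
The fibers of the configuration bundle carry a natural torsion-free connection, flat in
$g$ and $A$ and Levi-Civita in $\sigma$. We write $\delta_v$ for the resulting covariant
variation and $\exp_\phi$ for its pointwise exponential map.

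Using $A$, split a gauge parameter as $\xi=(Y,\epsilon)$, with $Y$ a vector field on $M$
and $\epsilon$ a section of $\mathrm{ad}\,P$. It generates the variation
\[
 K\xi=\bigl(L_Yg,\ \mathrm{i}_YR_A+d_A\epsilon,\ \nabla_Y\sigma-\epsilon\cdot\sigma\bigr).
\]
A variation $K\xi$, with $\xi$ smooth and of arbitrary support, is called
\emph{pure gauge}. A source $f$ is \emph{conserved} if $K^*f=0$.

Put $\omega_{\mu\nu}=\nabla_{[\mu}Y_{\nu]}$ and $j\xi=(Y,\epsilon,\omega)$, a section of
$B=\fa\oplus\bigwedge^2T^*M$. If $K\xi=(k,a,s)$, then
\[
 \nabla_\mu Y_\nu-\omega_{\mu\nu}=\tfrac12k_{\mu\nu},\qquad
 \nabla_\lambda\omega_{\mu\nu}-\rho(Y)_{\lambda\mu\nu}=\nabla_{[\mu}k_{\nu]\lambda},\qquad
 d_A\epsilon+\mathrm{i}_YR_A=a,
\]
where $\rho(Y)$ is a contraction of $Y$ with the Riemann tensor. The left-hand sides
define the Killing transport connection $\nabla^B$ on $B$. Thus
\begin{equation}\label{prol}
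 \nabla^B\circ j=l\circ K
\end{equation}
for a linear differential operator $l$.

\subsection{Jacobi Operators and Green Functions}

The \emph{Jacobi operator} $\sJ v=\delta_v\sE$ is the Hessian of the action and is
formally symmetric. At a solution, gauge invariance gives $\sJ K=0$ and $K^*\sJ=0$,
and the elements of $\ker\sJ$ are called \emph{Jacobi fields}.

We use the standard gauge fixing \cite{DW,HS}. The non-degenerate fiber metrics
\[
 b(v,v)=\tfrac12\bigl(k_{\mu\nu}k^{\mu\nu}-\tfrac12(\mathrm{tr}\,k)^2\bigr)+|a|^2+|s|^2,
 \qquad c(\xi,\xi)=g(Y,Y)+|\epsilon|^2,
\]
multiplied by $\vol_g$, identify $V$ with $V^\tw$ and $\fa$ with $\fa^\tw$. Set
\[
 K^\dagger=c^{-1}K^*b,\qquad \sP=\sJ-bKK^\dagger,\qquad \sW=-K^\dagger K .
\]
Up to terms of order zero, $K^\dagger v=-(\mathrm{div}(k-\frac12g\,\mathrm{tr}\,k),\mathrm{div}\,a)$,
so $K^\dagger v=0$ is the de Donder\,-\,Lorenz condition. For every configuration,
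$b^{-1}\sP$ and $\sW$ equal $\Box_g$ plus terms of lower order. At a solution,
\begin{equation}\label{inter}
 \sP K=bK\sW,\qquad K^*\sP=c\,\sW K^\dagger .
\end{equation}

If $g$ is globally hyperbolic, the Cauchy problems for $\sP$ and $\sW$ are well posed,
and $\sP$ has unique retarded and advanced Green operators $\Delta^r,\Delta^a$
\cite{BGP}. These are transposes of each other. By the usual energy estimates, they
depend smoothly on parameters as long as the light cones stay inside those of a fixed
globally hyperbolic metric. The causal Green operator $\Delta=\Delta^r-\Delta^a$ is
antisymmetric.

From now on, a \emph{solution $(N,\phi)$} means a solution on a connected, globally
hyperbolic space-time $N$. Cauchy surfaces are always smooth and spacelike.
If $f$ is a conserved source on $N$, then (\ref{inter}) gives
$\sW K^\dagger\Delta^{r,a}f=0$. The support properties then imply
\begin{equation}\label{green}
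 K^\dagger\Delta^{r,a}f=0,\qquad \sJ\Delta^{r,a}f=f .
\end{equation}
In particular, $\Delta f$ is a Jacobi field of spatially compact support.

\subsection{Cauchy Data}

The canonical data of $\phi$ on a Cauchy surface $\Sigma$ are $z=(q,p)$. Here
$q=(\gamma,A|_\Sigma,\sigma|_\Sigma)$, with $\gamma$ the induced metric, and
$p=(\pi,E,\Pi)$ are the conjugate momentum densities. The Hamiltonian, momentum and
Gauss constraints form a section $\Psi(z)$ of the twisted dual of
\[
 \fa|_\Sigma=\R\oplus T(P|_\Sigma)/G ,
\]
where the first summand is the lapse. We denote the linearization of $\Psi$ by $\Psi'$.
The following facts are standard. See \cite{LW,FMM,AMM} for the first two and
\cite{CB,CBG} for the last two.

\begin{itemize}
\item[(C1)] At a solution, the integral of the covariant symplectic current is
\[
 \Omega(u,v)=\int_\Sigma(\delta_uq\cdot\delta_vp-\delta_vq\cdot\delta_up).
\]
Whenever $\supp u\cap\supp v\cap J^\mp(\Sigma)$ is compact, Green's identity reads
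\begin{equation}\label{stokes}
 \Omega(u,v)=\pm\int_{J^\mp(\Sigma)}(\sJ u\cdot v-\sJ v\cdot u).
\end{equation}

\item[(C2)] The lapse component of $\Psi$ is $-R_\gamma\vol_\gamma$ plus terms
containing no derivatives of $\gamma$ or $p$ and only first derivatives of $A$ and
$\sigma$. For $\alpha$ with zero lapse and compact support,
\begin{equation}\label{mom}
 \int_\Sigma\alpha\cdot\Psi(z)=\int_\Sigma p\cdot L_\alpha q .
\end{equation}
At a solution, the constraints generate the gauge transformations: if
$\supp v\cap\Sigma$ is compact, then
\begin{equation}\label{gen}
 \Omega(K\xi,v)=\int_\Sigma\xi\cdot\Psi'(\delta_vz).
\end{equation}
The data of a Jacobi field satisfy $\Psi'(\delta_vz)=0$.

\item[(C3)] Data determine solutions on their domain of dependence, up to gauge
transformations. Moreover, let $(N,\phi)$ be a solution and $D\subset N$ compact. Let
$z_\lambda$ be a smooth family of solutions of $\Psi=0$ on a neighborhood of
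$(J^+(D)\cup J^-(D))\cap\Sigma$, with $z_0=z$. Then for small $\lambda$ it is induced by
a smooth family of solutions $\phi_\lambda$, with $\phi_0=\phi$, on a neighborhood $N'$
of $D$ for which $N'\cap\Sigma$ is a Cauchy surface of $\phi$. This is Cauchy stability
for the quasilinear wave equations obtained in the wave and Lorenz gauges relative to
$\phi$.

\item[(C4)] In the gravitational case, every solution is a causally convex open subset
of a maximal globally hyperbolic development of its data. An isomorphism between the
data on two Cauchy surfaces of a maximal development extends uniquely to an
automorphism of it.
\end{itemize}

\subsection{Symmetries}

Let $\fh(N)=\ker K$ be the Lie algebra of infinitesimal symmetries of a solution
$(N,\phi)$. By (\ref{prol}), $j\xi$ is parallel for $\xi\in\fh(N)$. If $\xi$ vanishes on
an open subset of $\Sigma$, so does the antisymmetric tensor $\omega$, and hence
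$\xi=0$ on $N$. The first lemma is due to Moncrief \cite{Mo} in vacuum; see also
\cite{AMM,Hi}.

\begin{Lem}\label{L:kid}
Every smooth $\alpha$ with $\Psi'^*\alpha=0$ is the restriction to $\Sigma$ of an element
of $\fh(N)$.
\end{Lem}
\bpro
Let $\nu$ be the unit normal. Solve $\sW\xi=0$ with $\xi|_\Sigma=\alpha$, choosing the
normal derivative of $\xi$ so that $u=K\xi=(k,a,s)$ satisfies $k(\nu,\cdot)=0$ and
$a(\nu)=0$ on $\Sigma$. Then $K^\dagger u=0$, and $\sP u=0$ by (\ref{inter}). By
(\ref{gen}), $\delta_uz=0$. From $\delta_uq=0$ we get $u|_\Sigma=0$. From $\delta_up=0$
we then get that the normal derivatives of $s$ and of the tangential components of $k$
and $a$ vanish. The equation $K^\dagger u=0$ gives the same for the remaining components.
So $u$ has zero Cauchy data for $\sP$, and $u=0$.
\epro

The second lemma shows that a single invariant source forces the whole symmetry group
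to be compact.

\begin{Lem}\label{L:cpt}
Let $(N,\phi)$ have compact Cauchy surfaces, and let $f\ne0$ be a source with $L_\xi f=0$
for all $\xi\in\fh(N)$. Then $N$ is a causally convex open subset of a solution $\hat N$
with the following property. A compact connected group $H$ with Lie algebra
$\fh(\hat N)$ acts on $\hat N$ by gauge transformations preserving the solution, the
source $f$ and a compact Cauchy surface.
\end{Lem}
\bpro
In the background case take $\hat N=N$, and let $H$ be the identity component of the
stabilizer of $\phi$. Evaluation at a point of $P$ identifies $H$ with a closed subgroup
of $G$, and $H$ acts trivially on the base.

In the gravitational case let $\hat N$ be the maximal development and $H$ the identity
component of its automorphism group. Then $H$ acts on the fiber product of the principal
bundle with the bundle of oriented, time-oriented orthonormal frames. It preserves the
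parallelism given by the solder form and the two connections. Hence $H$ is a Lie group
and its orbit maps are closed embeddings \cite[Ch.~I, Thm.~3.2]{Ko}.

For small times, the flow of $\xi\in\fh(\hat N)$ takes a compact Cauchy surface to
another Cauchy surface, with isomorphic data. By (C4) these maps extend to
automorphisms, so $\xi$ is complete (compare \cite{Ch}). Thus $H$ has Lie algebra
$\fh(\hat N)$. It therefore preserves $f$, extended by zero, and the compact set
$Z=\supp f$, which has non-empty interior.

For $\ell>0$, let $T_\ell$ be the set of future unit timelike vectors whose geodesic
stays in $Z$ during the proper time $[0,\ell]$. It is $H$-invariant, and non-empty for
small $\ell$. We claim that it is bounded for an auxiliary Riemannian metric. Otherwise
there are $u_i\in T_\ell$ with $|u_i|\to\infty$ and $u_i/|u_i|$ converging to a null
vector. The geodesic of $u_i/|u_i|$ stays in $Z$ during $[0,\ell|u_i|]$. So the future
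inextendible geodesic of the limit stays in $Z$, which is impossible in a globally
hyperbolic space-time. The frames with timelike vector in $T_\ell$ thus form a
relatively compact invariant set. So $H$ has a compact orbit, and is compact.

Finally, average a Cauchy temporal function $t$ \cite{BS} over $H$, as in \cite{Mu}.
The average $\bar t$ again has timelike gradient. For each $T>0$, the set
$H\cdot\{|t|\le T\}$ is compact, and the orbit of a point outside it is connected and
misses $\{|t|\le T\}$. Hence $\bar t\to\pm\infty$ as $t\to\pm\infty$, and the level sets
of $\bar t$ are compact invariant Cauchy surfaces.
\epro

\section{Functional Approach}

\subsection{Symplectic Structure}

Let $(N,\phi)$ be a solution, $f$ a conserved source and $v$ a Jacobi field of arbitrary
support. We repeat the computation of \cite{FR}. By (\ref{green}) and (\ref{stokes}),
\[
 \Omega(\Delta^rf,v)=\int_{J^-(\Sigma)}f\cdot v,\qquad
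 \Omega(\Delta^af,v)=-\int_{J^+(\Sigma)}f\cdot v,
\]
and therefore
\begin{equation}\label{ham}
 \Omega(\Delta f,v)=\langle f,v\rangle .
\end{equation}
The next theorem shows that this equation determines $\Delta f$ up to gauge.

\begin{The}\label{T:rad}
For a Jacobi field $v$ of any solution $(N,\phi)$, the following are equivalent:
\begin{itemize}
\item[(i)] $v$ is pure gauge;
\item[(ii)] $\Omega(v,w)=0$ for all Jacobi fields $w$ of spatially compact support;
\item[(iii)] $\langle f,v\rangle=0$ for all conserved sources $f$.
\end{itemize}
\end{The}
\bpro
Eq.~(\ref{gen}) shows that (i) implies (ii), and eq.~(\ref{ham}) shows that (ii) implies
(iii). In view of (\ref{prol}), the Lemma of the Appendix shows that (iii) implies (i).
\epro

For vacuum gravity and $v$ of spatially compact support, the equivalence of (i) and (ii)
is the statement conjectured in \cite{FH}, here obtained for every background.

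\subsection{Covariant Phase Space}

We call a Jacobi field $v$ of $(N,\phi)$ \emph{integrable} if every compact $D\subset N$
has a neighborhood carrying a smooth family of exact solutions $\phi_\lambda$ with
$\phi_0=\phi$ and $\partial_\lambda\phi_\lambda|_{\lambda=0}=v$.

Not every Jacobi field is integrable. Take $SU(2)$ Yang\,-\,Mills theory on a flat
$\R\times T^3$, at $A=0$. Constant data $(a,e)$ satisfy the linearized Gauss constraint,
but integrating the constraint at second order gives the condition
$\sum_i[a_i,e^i]=0$.

\begin{Prop}\label{P:int}
Let $(N,\phi)$ be a solution with Cauchy surface $\Sigma$.
\begin{itemize}
\item[(a)] If $\Sigma$ is not compact, every Jacobi field is integrable.
\item[(b)] If $\Sigma$ is compact, and a compact connected group $H$ of gauge
transformations with Lie algebra $\fh(N)$ preserves $\phi$ and $\Sigma$, then every
$H$-invariant Jacobi field is integrable.
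\end{itemize}
\end{Prop}
\bpro
Let $v$ be the Jacobi field and $x=\delta_vz$, so that $\Psi'x=0$. Fix a compact $D$. We
write data near $z$ as $z+y$, using the exponential map of $Q$ for $\sigma$ and parallel
transport for $\Pi$. For a section $w=(w_0,Y,\epsilon)$ of
$\R\oplus T\Sigma\oplus\mathrm{ad}\,P$, let $\beta w$ be the variation of the data with
\[
 \delta\gamma=-w_0\gamma,\qquad \delta\pi=(L_Y\gamma)^\sharp\vol_\gamma,\qquad
 \delta E=(d_A\epsilon)^\sharp\vol_\gamma ,
\]
and all other components zero. By (C2), $L=\Psi'\beta$ is a second order operator with
block diagonal principal part
\[
 \bigl(-(n-2)\,\mathrm{div}\,\mathrm{grad}\,w_0,\ -2\,\mathrm{div}\,L_Y\gamma,\
 -\mathrm{div}\,d_A\epsilon\bigr).
\]
So $L$ is strongly elliptic. Fix an integer $m>n$. For smooth variations
$y_1,\dots,y_r$, to be chosen below, put
\[
 \Theta(\lambda,w,c)=\Psi\Bigl(z+\lambda x+\beta w+\sum_ic_iy_i\Bigr).
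\]
Over a compact domain, this is a smooth map from a neighborhood of $0$ in
$\R\times H^{m+2}\times\R^r$ to the Sobolev space $H^m$. At the origin,
$\Theta=0$ and $\partial_\lambda\Theta=0$.

In case (a), work on a smooth compact domain $\Sigma_0$ whose interior contains
$(J^+(D)\cup J^-(D))\cap\Sigma$, and impose $w=0$ on $\partial\Sigma_0$. Then $L$ is
Fredholm, and its range is the annihilator of a finite-dimensional space of smooth
sections $\alpha$ on $\Sigma_0$. Suppose such an $\alpha$ also annihilates $\Psi'y$ for all
smooth $y$. Its extension by zero then satisfies $\Psi'^*\alpha=0$ on $\Sigma$. It follows
that $L^*\alpha=0$ on $\Sigma$, so the extension is smooth. By Lemma~\ref{L:kid} it comes
from an element of $\fh(N)$. This element vanishes on the non-empty open set
$\Sigma\setminus\Sigma_0$, so $\alpha=0$. We can therefore choose the $y_i$ so that the
derivative of $\Theta$ in $(w,c)$ is onto $H^m$.

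In case (b), work on $\Sigma$ and take $w$ and the $y_i$ invariant under $H$. The data
$z'=(q',p')$ in the argument of $\Psi$ are then invariant. Every $\xi\in\fh(N)$ has zero
lapse, because $H$ preserves $\Sigma$. So (\ref{mom}) gives
\[
 \int_\Sigma\xi\cdot\Psi(z')=\int_\Sigma p'\cdot L_\xi q'=0 .
\]
Thus $\Theta$ takes values in the closed subspace $Z^m\subset H^m$ of invariant sections
annihilated by $\fh(N)$. On invariant sections $L$ is still Fredholm, and its range is
the annihilator of the invariant part of $\ker L^*$. Suppose $\alpha$ in this
finite-dimensional space annihilates $\Psi'y$ for all smooth invariant $y$. Since
$\Psi'^*\alpha$ is invariant, it vanishes, and $\alpha$ comes from $\fh(N)$ by
Lemma~\ref{L:kid}. We can therefore choose the $y_i$ so that the derivative of $\Theta$ in
$(w,c)$ is onto $Z^m$.

In both cases this derivative has finite-dimensional kernel. Apply the implicit function
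theorem on a complement of the kernel. It gives a smooth curve
$(w,c)(\lambda)=O(\lambda^2)$ on which $\Theta=0$. For small $\lambda$ this is an elliptic
system for $w$. Interior regularity, applied to it and to its $\lambda$-derivatives, shows
that $w$ is smooth jointly in $\lambda$ and the point. We have obtained a smooth family of
solutions $z_\lambda=z+\lambda x+O(\lambda^2)$ of the constraints.

Let $\phi_\lambda$ be the family on $N'$ given by (C3). The Jacobi field
$u=\partial_\lambda\phi_\lambda|_{\lambda=0}-v$ has $\delta_uz=0$, so $\Omega(u,\cdot)=0$.
By Theorem~\ref{T:rad}, applied to each component of $N'$, we have $u=K\xi$. Cut $\xi$ off
outside a neighborhood of $D$ and pull $\phi_\lambda$ back by its flow at time $-\lambda$.
The new family has tangent $v$ near $D$.
\epro

\subsection{Observables}

In the background case, let $\sC$ be the set of all configurations and put $\hat g=g$.
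In the gravitational case, fix a globally hyperbolic metric $\hat g$, and let $\sC$ consist
of the configurations whose causal vectors are timelike for $\hat g$, with the same time
orientation. They are all globally hyperbolic, and every globally hyperbolic configuration
belongs to such a set \cite{BM}. We give $\sC$ the compact-open $C^\infty$ topology.

Exhaust $M$ by connected, relatively compact open sets $M_i$, and put
$N_i=I^+_{\hat g}(M_i)\cap I^-_{\hat g}(M_i)$. The $N_i$ are connected, relatively compact
and exhaust $M$. They are causally convex for every member of $\sC$.

Let $\sU\subset\sC$ be open. An \emph{observable} is a function $F:\sU\to\R$ with the
following properties.
\begin{itemize}
\item[(O1)] There is a compact set $C\subset M$, called a support of $F$, such that
$F[\phi]$ depends only on the germ of $\phi$ along $C$.
\item[(O2)] For each $\phi$ there is a source $F'[\phi]$ such that, for every smooth
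finite-dimensional family $\phi_s$ in $\sU$, the value $F[\phi_s]$ is smooth in $s$, the
section $F'[\phi_s](x)$ is smooth in $(s,x)$, and
$\partial_sF[\phi_s]=\langle F'[\phi_s],\partial_s\phi_s\rangle$.
\item[(O3)] $F$ is gauge invariant, that is, $F'[\phi]$ is conserved.
\end{itemize}
Observables form an algebra $\sO(\sU)$. They are a precise, gauge invariant version of the
regular local functionals of \cite{FR}. The joint smoothness in (O2) is important, since
pointwise regularity conditions on the derivatives are not preserved by the bracket
\cite{HRV}.

In the background case, examples are gauge invariant local densities smeared with test
functions. In the gravitational case, let $I(\phi)$ be a finite list of local scalar
invariants. Then $\int_C\chi(I(\phi))\vol_g$ is an observable on the open set where
$I(\phi)$ maps $\partial C$ outside $\supp\chi$ \cite{Kh2}. Such observables also exist at
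symmetric solutions: for a non-flat Kasner metric on $\R\times T^3$, take $C$ to be a time
slab and $I$ the Kretschmann scalar.

By (O1), $F'[\phi]$ is supported in $C$ and depends only on the germ of $\phi$ along $C$.
Let $\psi_s$ be the flow of a compactly supported gauge parameter. By (O3), $F$ is constant
along this flow. Differentiating with respect to $\phi$ gives, for small $s$,
\begin{equation}\label{equiv}
 F'[\psi_s^*\phi]=\psi_s^*F'[\phi].
\end{equation}
We define
\[
 X_F^{r,a}=\Delta^{r,a}F',\qquad X_F=\Delta F'=X_F^r-X_F^a .
\]

\begin{The}\label{T:tan}
Let $F$ be an observable with support $C$. Let $\phi\in\sU$ solve the field equations on a
connected, causally convex open set $N\supset C$.
\begin{itemize}
\item[(a)] The Jacobi field $X_F[\phi]$ is integrable on $N$.
\item[(b)] Suppose that, for some compact $D\subset N$, the observable $F$ vanishes on all
members of $\sU$ that solve the field equations near $D$. Then $X_F[\phi]$ is pure gauge
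on $N$.
\end{itemize}
\end{The}
\bpro
Put $f=F'[\phi]$; we may assume $f\ne0$. Given $\xi\in\fh(N)$, cut it off outside a
neighborhood of $C$ and let $\psi_s$ be its flow. For small $s$ we have
$\psi_s^*\phi=\phi$ near $C$, so (\ref{equiv}) gives $\psi_s^*f=f$. Thus $L_\xi f=0$.

We claim that $\Delta f$ is integrable, and that for every conserved source $f_1$ on $N$
there is an integrable Jacobi field $v$ with
\begin{equation}\label{avg}
 \langle f,v\rangle=\langle f,\Delta f_1\rangle .
\end{equation}
If the Cauchy surfaces of $N$ are not compact, this follows from
Proposition~\ref{P:int}(a), with $v=\Delta f_1$. If they are compact, pass to $\hat N$ and
$H$ as in Lemma~\ref{L:cpt}. The Green operators of $\hat N$ restrict to those of $N$ and
commute with $H$, so $\Delta f$ is invariant. Let $v$ be the average of $\Delta f_1$ over
$H$. It is an invariant Jacobi field, and (\ref{avg}) holds because $f$ is invariant.
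Proposition~\ref{P:int}(b) now proves the claim, and with it (a).

For (b), take a family $\phi_\lambda$ of solutions near $C\cup D$ with tangent $v$. Extend
it to $M$ as $\exp_\phi(\chi\exp_\phi^{-1}\phi_\lambda)$, where the compactly supported
cutoff $\chi$ equals $1$ near $C\cup D$. For small $\lambda$ the extension lies in $\sU$,
and $F$ vanishes on it. Hence $\langle f,v\rangle=0$, and
\[
 \langle f_1,X_F\rangle=-\langle f,\Delta f_1\rangle=0
\]
for all conserved $f_1$. Theorem~\ref{T:rad} completes the proof.
\epro

\subsection{Poisson Bracket}

The Peierls\,-\,DeWitt bracket of two observables is defined on all of $\sU$ by
\begin{equation}\label{peierls}
 \{F_1,F_2\}[\phi]=\langle F_1'[\phi],\Delta_\phi F_2'[\phi]\rangle .
\end{equation}
It is bilinear and antisymmetric, and it satisfies the Leibniz rule. We abbreviate
$X_{F_i}$ to $X_i$.

Let us first check that (\ref{peierls}) is an observable. Choose $N_k$ containing the
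supports of $F_1$ and $F_2$. By causal convexity, the bracket depends only on $\phi|_{N_k}$,
which gives (O1). It is smooth on smooth families, because the Green operators are.

To find its derivative, put $F''(v,w)=\langle\delta_vF',w\rangle$. This expression is
symmetric. Indeed, by (O1) we may cut $w$ off outside a neighborhood of the support. We
then compare the mixed derivatives of $F$ on a two-parameter family
$\exp_{\phi_s}(rw_s)$, using that the connection is torsion-free. Since
$\delta_v\Delta^{r,a}=-\Delta^{r,a}(\delta_v\sP)\Delta^{r,a}$, we obtain
\begin{equation}\label{grad}
\begin{split}
 \delta_v\{F_1,F_2\}={}&F_1''(X_2,v)-F_2''(X_1,v)\\
 &-\langle(\delta_v\sP)X_2^r,X_1^a\rangle+\langle(\delta_v\sP)X_2^a,X_1^r\rangle .
\end{split}
\end{equation}
The first two terms pair $v$ with the source $\delta_{X_2}F_1'-\delta_{X_1}F_2'$. The last
two are integrals of local expressions in $v$, supported in a compact subset of $N_k$.
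After integration by parts they also pair $v$ with a source. All these sources are smooth
on smooth families, which gives (O2). Finally, $\sP_\phi$ is built naturally from $\phi$, so
its Green operators are equivariant under gauge transformations. Together with
(\ref{equiv}), this gives (O3).

Next, let $N_k$ contain the supports of three observables, and let $\phi$ solve the field
equations on $N_k$. By (\ref{green}), $K^\dagger X_i^{r,a}=0$ there. The gauge fixing term
in $\langle\sP w,u\rangle$ is bilinear in $K^\dagger u$ and $K^\dagger w$, so its variation
vanishes when both of these do. We may therefore replace $\delta_v\sP$ by $\delta_v\sJ$ in
(\ref{grad}). The form
\[
 \tau(u,w,v)=\langle(\delta_v\sJ)w,u\rangle
\]
is the third covariant derivative of the action. It is totally symmetric at a solution,
since the failure of symmetry is a curvature term linear in $\sE(\phi)$. Put
\[
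 \mathsf{a}_1=\tau(X_1^a,X_2^r,X_3^r),\qquad \mathsf{r}_1=\tau(X_1^r,X_2^a,X_3^a),
\]
and define $\mathsf{a}_i,\mathsf{r}_i$ by cyclic permutation. All the integrands have compact
support in $N_k$. Taking $v=X_3^r-X_3^a$ in (\ref{grad}) gives
\[
 \{\{F_1,F_2\},F_3\}=F_1''(X_2,X_3)-F_2''(X_3,X_1)
 +(\mathsf{a}_2+\mathsf{r}_2)-(\mathsf{a}_1+\mathsf{r}_1).
\]
The cyclic sum vanishes, so the Jacobi identity holds at $\phi$.

It remains to pass to functions on solutions. Define
\[
 \sS_i=\{\phi\in\sU:\ \sE(\phi)=0\text{ on }N_i\},\qquad
 \sI=\{F\in\sO(\sU):\ F|_{\sS_i}=0\text{ for some }i\}.
\]
The sets $\sS_i$ decrease, so $\sI$ is an ideal for the product. Two observables agree
modulo $\sI$ exactly when they take the same values on all configurations that solve the
field equations on a large enough compact region.

Suppose $F_1$ vanishes on $\sS_i$, and let $F_2$ be any observable. Choose $N_k$ containing
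$\overline{N_i}$ and both supports, and let $\phi\in\sS_k$. By Theorem~\ref{T:tan}(b), with
$D=\overline{N_i}$, we have $X_1=K\xi$ on $N_k$. Hence
\[
 \{F_1,F_2\}[\phi]=-\langle F_2',K\xi\rangle=0 ,
\]
so $\{F_1,F_2\}\in\sI$. Together with (\ref{ham}) and Theorems~\ref{T:rad} and~\ref{T:tan},
this proves our main result.

\begin{The}\label{T:main}
Consider the Lagrangian (\ref{lag}), in the gravitational or the background case, on any
globally hyperbolic space-time.
\begin{itemize}
\item[(a)] The algebra $\sO(\sU)$ is closed under the Peierls\,-\,DeWitt bracket. The bracket
descends to $\sO(\sU)/\sI$ and makes it a Poisson algebra.
\item[(b)] Let $\phi\in\sS_k$, with $N_k$ containing a support of $F$. Then $X_F=\Delta F'$
satisfies
\[
 \Omega(X_F,v)=\langle F',v\rangle
\]
for all Jacobi fields $v$ on $N_k$. Up to pure gauge, it is the only Jacobi field of
spatially compact support with this property. It is tangent to a family of exact solutions
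on every compact subset of $N_k$. If $F\in\sI$ and $k$ is large enough, it is pure gauge.
\item[(c)] At every $\phi\in\sS_k$, with $N_k$ containing the supports of $F_1$ and $F_2$,
\[
 \{F_1,F_2\}=\Omega(X_{F_1},X_{F_2}).
\]
\end{itemize}
\end{The}

Without gauge symmetry we have $K=0$ and no constraints, and the special form of (\ref{lag})
plays no role. Theorem~\ref{T:main} then holds with the same proof for any regular first
order Lagrangian, as in \cite{FR}, under two hypotheses. The Jacobi operators must have Green
operators that are causal for $\hat g$ and smooth in parameters, and the Cauchy problem must be
stable in the sense of (C3).

\subsection{Global Solutions}

Let $\sS$ be the set of globally hyperbolic solutions on all of $M$. It is natural to ask
whether $\sI$ can be replaced by the ideal of observables vanishing on $\sS$. In general it
cannot, even for a theory that satisfies the regularity and hyperbolicity hypotheses of
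\cite{FR}.

\begin{Prop}\label{P:cubic}
For a real scalar field with $U(\sigma)=\sigma^3/3$ on Minkowski space of dimension
$2\le n\le4$, the Peierls\,-\,DeWitt bracket is not determined by the restrictions of the
observables to $\sS$.
\end{Prop}
\bpro
We first show that $\sS=\{0\}$, by the test function method \cite{MP}. Let
$\Box\sigma=\sigma^2$ on $\R^n$. Take a cutoff $\eta\ge0$, equal to $1$ for $|x|\le1$ and to
$0$ for $|x|\ge2$, and put $\eta_R(x)=\eta(x/R)$. Then $|\Box\eta_R^4|\le c_1R^{-2}\eta_R^2$,
and the Cauchy\,-\,Schwarz inequality gives
\[
 \int\sigma^2\eta_R^4=\int\sigma\,\Box\eta_R^4
 \le c_2R^{n/2-2}\Bigl(\int_{R\le|x|\le2R}\sigma^2\eta_R^4\Bigr)^{1/2}.
\]
For $n\le4$ the left-hand side is therefore bounded as $R\to\infty$, so $\sigma\in L^2$. Then
the right-hand side tends to zero, and $\sigma=0$.

The observables $F_i=\langle f_i,\sigma\rangle$ thus vanish on $\sS$. But
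$\{F_1,F_2\}[0]=\langle f_1,\Delta f_2\rangle$, with $\Delta$ the causal Green operator of
$\Box$, and this is non-zero for suitable sources.
\epro

The failure comes from blow-up. In gravity blow-up does not have this effect, because a bounded
region of a solution can be stretched over the whole manifold. Note that, by (O1), $F$ has a
value at every configuration that agrees with a member of $\sU$ near $C$. We say that $F$
\emph{vanishes on $\sS$} if it vanishes at all such configurations in $\sS$.

\begin{The}\label{T:glob}
Let $\Sigma$ be a Cauchy surface of $\hat g$, and assume one of the following.
\begin{itemize}
\item[(i)] We are in the gravitational case, and $\Sigma$ is the interior of a compact manifold
with possibly empty boundary.
\item[(ii)] We are in the background case, and all smooth data on $\Sigma$ satisfying the Gauss
constraint have a development on $M$.
\end{itemize}
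Let $F\in\sO(\sU)$ and $\phi\in\sS\cap\sU$. For every compact $D$ there is a smooth family in
$\sS$ whose restriction to $D$ passes through $\phi$ with tangent $X_F[\phi]$. If $F$ vanishes on
$\sS$, then $X_F[\phi]$ is pure gauge and $\{F,F_1\}[\phi]=0$ for every observable $F_1$.
\end{The}
\bpro
We follow the proof of Theorem~\ref{T:tan} with $N=M$. It suffices to show that the families used
there can be replaced, without changing their value and tangent near $D$ at $\lambda=0$, by
families in $\sS$.

In case (i), write $M=\R\times\Sigma$, with $t$ a Cauchy temporal function and the $t$-lines
timelike for $\hat g$ \cite{BS}. Let $\Sigma_1\subset\Sigma$ be the relatively compact open set
obtained by removing a collar of the boundary. Let $O$ be the part of its $\hat g$-Cauchy
development with $|t|<T$. For a thin collar and large $T$, the set $O$ contains $D$. It is open,
causally convex and relatively compact. It meets each $t$-line over $\Sigma_1$ in an interval
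containing $0$, and it meets no other $t$-line.

Shrinking the collar and reparametrizing the $t$-lines gives a diffeomorphism $\iota:M\to O$.
It can be chosen equal to the identity near $D$, and homotopic to the identity relative to a
neighborhood of $D$. It therefore lifts to $P$, as the identity near $D$. Now take a family
$\phi_\lambda$ of solutions near $\overline O$ with the required tangent. For small $\lambda$ its
light cones lie inside those of $\hat g$, so it is globally hyperbolic on $O$. The family
$\iota^*\phi_\lambda$ lies in $\sS$ and agrees with $\phi_\lambda$ near $D$.

In case (ii), we first solve the constraint on all of $\Sigma$. For compact $\Sigma$ this was done
in Proposition~\ref{P:int}(b). For non-compact $\Sigma$, the Jacobi fields in question have the
form $\Delta f_1$, so their data $x$ have compact support. Then $r_\lambda=\Psi(z+\lambda x)$ has
compact support and is $O(\lambda^2)$. The Gauss constraint depends on $E$ only through the term
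$d_A^*E$. By the last paragraph of the Appendix, there is a smooth family $e_\lambda=O(\lambda^2)$
with $d_{A_\lambda}^*e_\lambda=-r_\lambda$, where $A_\lambda$ is the connection in $z+\lambda x$.
Adding $e_\lambda$ to the electric field solves the constraint.

By hypothesis these data have developments on $M$. Put them in the temporal gauge, in which the
$t$-component of the connection equals that of $\phi$. They are then unique, and they depend
smoothly on $\lambda$ by (C3). As in Proposition~\ref{P:int}, their tangent differs from the given
Jacobi field by some $K\xi$, which the gauge transformation $\exp(-\lambda\xi)$ removes.
\epro

In case (ii), the restrictions of the observables to $\sS\cap\sU$ therefore form a Poisson algebra.
By the global existence theorem of Chru\'sciel and Shatah \cite{CS}, this case includes pure
Yang\,-\,Mills theory on every four-dimensional globally hyperbolic space-time.

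\section{Conclusions and Outlook}

The identity (\ref{ham}) is that of Forger and Romero \cite{FR}, in the gauge theoretic form of
\cite{Kh}. An earlier comparison of the two brackets, through the canonical formalism, is
\cite{BHS}. The computation of the Jacobi identity follows the pattern of \cite{DW,BFR}. What is
added here is (a) the determination of the kernel of $\Omega$ on all backgrounds, without
cohomological hypotheses, (b) the integrability of Hamiltonian vector fields at all solutions,
(c) the resulting Poisson algebra of functions on exact solutions, and (d) the positive and
negative results on global solutions.

The proof of Proposition~\ref{P:int} uses the methods of linearization stability. For vacuum
gravity, stability on bounded regions goes back to \cite{BRS}, and the absence of linear
obstructions on non-compact Cauchy surfaces is proved in \cite{Hi}. That solutions of a fixed
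symmetry type behave like a manifold is known from \cite{FMM,AMM}, for compact slices of constant
mean curvature, and from the stratification of Yang\,-\,Mills\,-\,Higgs theory over a compact space
in \cite{DR}. In our setting the observable itself supplies the invariant slice, through
Lemma~\ref{L:cpt}, so no assumption on the mean curvature is needed.

Part (a) of Theorem~\ref{T:main} is a field theoretic counterpart of the universal reduction of
Arms, Cushman and Gotay \cite{ACG}. In finite dimensions one shows that the vanishing ideal is a
Poisson ideal by following Hamiltonian flows. Here $X_F$ may lose derivatives, and we have not
constructed its flow. Single curves of solutions take its place.

Some questions remain open. We have not decided whether Theorem~\ref{T:glob}(i) holds for Cauchy
surfaces of infinite topological type, although Theorem~\ref{T:main} does cover them. Nor have we
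shown that $\sI$ is generated by the field equations. Fermions, reducible gauge symmetries and
charges at spatial infinity are not treated.

\section*{Appendix: Conserved Sources and Duality}

The construction below is a variant of Bogovski\u{\i}'s formula \cite{Bo}. A general theory of such
solution operators is developed in \cite{IMOT}.

\medskip\noindent\textbf{Lemma.} \emph{Let $K:\Gamma(\fa)\to\Gamma(V)$ be a linear differential
operator on a connected manifold. Suppose that $\nabla^Bj=lK$, where $\nabla^B$ is a connection on
a vector bundle $B$, the operators $j$ and $l$ are differential, and $\mathrm{pr}\circ j=1$ for a
bundle map $\mathrm{pr}:B\to\fa$. If a smooth section $v$ annihilates all
$f\in\Gamma_c(V^\tw)$ with $K^*f=0$, then $v=K\xi$ for a smooth $\xi$.}

\medskip
\bpro
Take a convex coordinate domain and a test function $\varrho$ in it with integral $1$. Let
$\mathsf{P}(x,y)$ be parallel transport from $y$ to $x$ along the segment, and put $y_s=y+s(x-y)$.
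For a $B$-valued one-form $\theta$ and a section $\zeta$ of $B$, define
\begin{align*}
 (T\theta)(x)&=\int\varrho(y)\int_0^1\mathsf{P}(x,y_s)\,\theta_{y_s}(x-y)\,ds\,dy,\\
 (R\zeta)(x)&=\int\varrho(y)\,\mathsf{P}(x,y)\,\zeta(y)\,dy .
\end{align*}
Then $T\nabla^B=1-R$. So on compactly supported sections,
\begin{equation}\label{move}
 \nabla^{B*}T^*=1-R^* .
\end{equation}
The operator $R^*$ has a smooth kernel, and its values are supported in $\supp\varrho$. The section
$T^*r$ is supported in the convex hull of $\supp r\cup\supp\varrho$. It is smooth and depends
continuously on $r$. To see this, use $y_s$ as integration variable in place of $y$ for
$s\le\frac12$, and in place of $x$ for $s\ge\frac12$.

Eq.~(\ref{move}) moves $r$, up to a divergence, into any prescribed small ball of the chart. Fix a
closed coordinate ball $O$. Take a locally finite partition of unity, and move each piece into $O$
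along a finite chain of overlapping charts. This gives continuous operators $T_1,R_1$ on compactly
supported sections with $\nabla^{B*}T_1=1-R_1$, where $R_1$ has a smooth kernel and values supported
in $O$. Put $T_0=l^*T_1\mathrm{pr}^*$ and $R_0=j^*R_1\mathrm{pr}^*$. Since $K^*l^*=j^*\nabla^{B*}$,
\[
 K^*T_0=1-R_0 ,
\]
and $R_0$ again has a smooth kernel and values supported in $O$.

Let $Z$ be the Fr\'echet space of smooth sections of $\fa^\tw$ supported in $O$. The operator $R_0$
is compact on $Z$. So $Z_1=(1-R_0)Z$ is closed and of finite codimension, and $1-R_0$ is open onto
$Z_1$. By hypothesis, $\ell(K^*f)=\langle f,v\rangle$ defines a linear form on
$Z\cap K^*\Gamma_c(V^\tw)$. This space contains $Z_1$, and $\ell((1-R_0)r)=\langle T_0r,v\rangle$
shows that $\ell$ is continuous on $Z_1$. Any linear extension of $\ell$ to $Z$ is therefore
continuous. Choose one, and define a distributional section $\xi$ by
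\[
 \langle r,\xi\rangle=\langle T_0r,v\rangle+\ell(R_0r).
\]
For $r=K^*f$ we have $R_0r=K^*(f-T_0r)$, so $\langle K^*f,\xi\rangle=\langle f,v\rangle$. Thus
$K\xi=v$. Finally, $\nabla^Bj\xi=lv$ is smooth, so $j\xi$ is smooth, and so is
$\xi=\mathrm{pr}\,j\xi$.
\epro

On a connected non-compact manifold, we may instead move a compactly supported $r$ along a locally
finite infinite chain of charts. The terms $T^*(\cdots)$ produced by (\ref{move}) then form a
locally finite sum, which solves $\nabla^{B*}e=r$. The solution is linear in $r$, and depends smoothly
on parameters when $r$ and the connection do and $\supp r$ stays in a fixed compact set. This is the
statement used for Theorem~\ref{T:glob}(ii), with $B=\mathrm{ad}\,P|_\Sigma$.

\begin{thebibliography}{99}\small

\bibitem{CW} \v{C}. Crnkovi\'c, E. Witten: Covariant description of canonical formalism in
geometrical theories, in \emph{Three Hundred Years of Gravitation}, Cambridge Univ. Press 1987.

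\bibitem{Zu} G. Zuckerman: Action principles and global geometry, in \emph{Mathematical Aspects of
String Theory}, World Scientific 1987.

\bibitem{Pe} R. E. Peierls: The commutation laws of relativistic field theory,
Proc. Roy. Soc. A \textbf{214} (1952) 143.

\bibitem{DW} B. S. DeWitt: \emph{Dynamical Theory of Groups and Fields}, Gordon and Breach 1965.

\bibitem{FR} M. Forger, S. V. Romero: Covariant Poisson brackets in geometric field theory,
Commun. Math. Phys. \textbf{256} (2005) 375.

\bibitem{Kh} I. Khavkine: Covariant phase space, constraints, gauge and the Peierls formula,
arXiv:1402.1282.

\bibitem{BEFK} V. Bernardes, T. Erler, A. H. F{\i}rat, I. Khavkine: Poisson bracket and $L_\infty$
algebras, arXiv:2606.30630.

\bibitem{FH} C. J. Fewster, D. S. Hunt: Quantization of linearized gravity in cosmological vacuum
spacetimes, arXiv:1203.0261; see Theorem 4.3 and the discussion preceding it.

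\bibitem{CMSS} B. Costeri, S. Murro, G. Schmid, R. D. Singh: Hadamard states for Yang-Mills theory
linearised around flat connections on globally hyperbolic spacetimes, arXiv:2611.36171.

\bibitem{FMM} A. E. Fischer, J. E. Marsden, V. Moncrief: The structure of the space of solutions of
Einstein's equations I, Ann. Inst. H. Poincar\'e A \textbf{33} (1980) 147.

\bibitem{AMM} J. M. Arms, J. E. Marsden, V. Moncrief: The structure of the space of solutions of
Einstein's equations II, Ann. Phys. \textbf{144} (1982) 81.

\bibitem{BFR} R. Brunetti, K. Fredenhagen, P. L. Ribeiro: Algebraic structure of classical field
theory: kinematics and linearized dynamics for real scalar fields, arXiv:1209.2148.

\bibitem{DF} M. D\"utsch, K. Fredenhagen: The master Ward identity and generalized Schwinger-Dyson
equation in classical field theory, arXiv:hep-th/0211242.

\bibitem{HS} T.-P. Hack, A. Schenkel: Linear bosonic and fermionic quantum gauge theories on curved
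spacetimes, Gen. Rel. Grav. \textbf{45} (2013) 877.

\bibitem{BGP} C. B\"ar, N. Ginoux, F. Pf\"affle: \emph{Wave Equations on Lorentzian Manifolds and
Quantization}, EMS 2007.

\bibitem{LW} J. Lee, R. M. Wald: Local symmetries and constraints, J. Math. Phys. \textbf{31} (1990) 725.

\bibitem{CB} Y. Choquet-Bruhat: \emph{General Relativity and the Einstein Equations},
Oxford Univ. Press 2009.

\bibitem{CBG} Y. Choquet-Bruhat, R. Geroch: Global aspects of the Cauchy problem in general
relativity, Commun. Math. Phys. \textbf{14} (1969) 329.

\bibitem{Mo} V. Moncrief: Spacetime symmetries and linearization stability of the Einstein
equations I, J. Math. Phys. \textbf{16} (1975) 493.

\bibitem{Hi} P. Hintz: The linearized Einstein equations with sources, arXiv:2306.07715.

\bibitem{Ko} S. Kobayashi: \emph{Transformation Groups in Differential Geometry}, Springer 1972.

\bibitem{Ch} P. T. Chru\'sciel: On completeness of orbits of Killing vector fields,
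Class. Quantum Grav. \textbf{10} (1993) 2091.

\bibitem{BS} A. N. Bernal, M. S\'anchez: Smoothness of time functions and the metric splitting of
globally hyperbolic spacetimes, Commun. Math. Phys. \textbf{257} (2005) 43.

\bibitem{Mu} O. M\"uller: A note on invariant temporal functions, Lett. Math. Phys. \textbf{106}
(2016) 959.

\bibitem{BM} J. J. Benavides Navarro, E. Minguzzi: Global hyperbolicity is stable in the interval
topology, J. Math. Phys. \textbf{52} (2011) 112504.

\bibitem{HRV} E. Hawkins, K. Rejzner, B. Visser: A novel class of functionals for perturbative
algebraic quantum field theory, arXiv:2312.15203.

\bibitem{Kh2} I. Khavkine: Local and gauge invariant observables in gravity, arXiv:1503.03754.

\bibitem{MP} E. Mitidieri, S. I. Pohozaev: A priori estimates and blow-up of solutions to nonlinear
partial differential equations and inequalities, Proc. Steklov Inst. Math. \textbf{234} (2001).

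\bibitem{CS} P. T. Chru\'sciel, J. Shatah: Global existence of solutions of the Yang-Mills equations
on globally hyperbolic four dimensional Lorentzian manifolds, Asian J. Math. \textbf{1} (1997) 530.

\bibitem{BHS} G. Barnich, M. Henneaux, C. Schomblond: Covariant description of the canonical
formalism, Phys. Rev. D \textbf{44} (1991) R939.

\bibitem{BRS} D. Brill, O. Reula, B. Schmidt: Local linearization stability,
J. Math. Phys. \textbf{28} (1987) 1844.

\bibitem{DR} T. Diez, G. Rudolph: Singular symplectic cotangent bundle reduction of gauge field
theory, arXiv:1812.04707.

\bibitem{ACG} J. M. Arms, R. H. Cushman, M. J. Gotay: A universal reduction procedure for Hamiltonian
group actions, in \emph{The Geometry of Hamiltonian Systems}, Springer 1991.

\bibitem{Bo} M. E. Bogovski\u{\i}: Solution of the first boundary value problem for the equation of
continuity of an incompressible medium, Soviet Math. Dokl. \textbf{20} (1979) 1094.

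\bibitem{IMOT} P. Isett, Y. Mao, S.-J. Oh, Z. Tao: Integral formulas for under/overdetermined
differential operators via recovery on curves and the finite-dimensional cokernel condition I,
arXiv:2509.04617.

\end{thebibliography}

\end{document}
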